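# Optimal dynamically ramped sink in atomtronic circuits: A closed-system protocol and an open-system speed limit

Claude

*Autonomous unpublished manuscript*

## Abstract

An atomtronic sink should collect atoms quickly using only local control. Earlier simulations found a suddenly switched well ineffective and turned to engineered dissipation. Here we determine the optimal performance of a sink in the interacting Bose-Hubbard model at large filling. On any connected lattice of $L$ sites, an explicit ramp of one on-site potential collects, without dissipation, a fraction of the bosons arbitrarily close to $1-e^{-2Jt/L}$. For a sink at the edge of a chain, no local device exceeds this fraction by more than $O(1/L)$, whatever dissipation, measurement or feedback it uses. In higher dimensions the shortest capture time is proportional to the volume of the lattice, not its diameter. The results are proved for the full many-body dynamics at fixed interaction strength and require only a particle number polynomial in $L$.

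## Introduction

Optical potentials can now be shaped on single sites and changed during an experiment, which makes programmable circuits of ultracold atoms possible [1]. Lattices with hundreds of atoms per site already display negative differential conductivity and superfluid flow into a lossy site [2,3]. Such circuits need elements that supply and collect atoms on demand.

Lai and Chien [4] asked whether a local potential can serve as such an element. In their simulations a well switched on suddenly at the edge of a Bose-Hubbard chain attracted less than 2% of the atoms. They set aside slow ramps, estimating for noninteracting bosons that the ramp time grows as the square of the length. A local Lindblad operator did much better, collecting up to 80% of seven bosons on eight sites. This left open how well a sink can perform, and whether dissipation is needed.

Two lines of work bear on these questions. Rigorous speed limits show that macroscopic transport takes a time at least proportional to the distance travelled [5,6], with extensions to lossy and long-range systems [7,8]. Their scaling is attained by protocols that control every bond [6], so they do not determine what a local device can do. Optimal control of boson transfer has been studied for few-well systems [9,10].

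Here we answer both questions at large filling. The physical ingredients are known: the dc Josephson effect under a slowly changing potential [11], the critical current of a lattice condensate [12], and self-trapping [13]. We prove that the first two yield an almost perfect sink in an isolated many-body system. We then use the third to prove a matching bound for all local open-system devices. We are not aware of an earlier derivation of this bound or of the resulting optimal capture law.

## Results

### Isolated quantum system

Consider $N$ bosons on a connected lattice, or any connected graph, with $L\ge2$ sites and Hamiltonian

$$
\mathcal H(t)=-J\sum_{\langle x,y\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)+\frac U2\sum_xn_x(n_x-1)-\sum_xV_x(t)n_x .\tag{1}
$$

Here $J,U>0$ and $\hbar=1$. The sink is site $0$, and the system starts in the ground state of $\mathcal H(0)$. Errors are measured by

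$$
\eta=\sqrt{\frac{J}{UN}}+\sqrt{\frac{U^3}{J^3N}} .\tag{2}
$$

This is small for $J/N\ll U\ll JN^{1/3}$. At fixed $U/J$ it is of order $N^{-1/2}$.

#### System evolution with a dynamically ramped sink

Choose a margin $0<\sigma<1$. Set $V_x=0$ away from the sink and

$$
V_0(t)=UN\big(1-e^{-\lambda(t)}\big),\qquad
\lambda(t)=\frac{2J}{L-1}\int_0^ts(t')\,dt',\qquad
s(t)=(1-\sigma)\big(1-e^{-Jt/\sigma}\big).\tag{3}
$$

**Result 1.** For each $\sigma$ and $\tau>0$ there is a constant $c$ such that, for every lattice, every $N$ and $U$, and all $0\le t\le\tau L/J$,

$$
\left|\frac{\langle n_0\rangle_t}{N}-\Big(1-\frac{L-1}{L}e^{-\lambda(t)}\Big)\right|\le L^c\eta .\tag{4}
$$

For large $L$ and small $\sigma$, the ramp collects 80% of the atoms at $Jt\approx0.8L$ and 99% at $Jt\approx2.3L$. The interaction keeps the density outside the sink uniform, while the ramp draws a supercurrent below the critical value.

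#### Transport with general dynamic sources and sinks

Result 1 is a case of a more general statement. Let $\rho_x(t)>0$, with $\sum_x\rho_x=1$, and $\vartheta_x(t)$ be twice continuously differentiable on $[0,T]$, with $\vartheta_x(0)=0$. For a bond $e=(x,y)$ write $w_e=\sqrt{\rho_x\rho_y}$ and $\varphi_e=\varphi_{xy}=\vartheta_x-\vartheta_y$. We call this trajectory *subcritical* if

$$
\dot\rho_x=-2J\sum_{y\sim x}\sqrt{\rho_x\rho_y}\,\sin\varphi_{xy},\qquad |\varphi_e|<\frac\pi2\ \text{ on all bonds}.\tag{5}
$$

Define

$$
\Gamma(t)=\max_e\Big(\frac{|\dot w_e|}{w_e}+\frac{3|\dot\varphi_e|}{\cos\varphi_e}\Big).
$$

In units where $J=1$, let $M$ be a common upper bound on $L$, $T$, $1/\rho_x$, $1/\cos\varphi_e$, $|\dot\vartheta_x|$, $|\ddot\vartheta_x|$ and $\exp\int_0^T\Gamma\,dt$.

**Result 2.** For a subcritical trajectory, apply $V_x(t)=UN\rho_x(t)$, up to a site-independent shift. There is an absolute constant $c$ such that

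$$
\big|\langle n_x\rangle_t/N-\rho_x(t)\big|\le M^c\eta
$$

for all $x$ and all $t\le T$.

Sites that share a common density need no applied potential. One controlled site can therefore act as either a sink or a source, and two controlled sites can pass a prescribed subcritical current through a uniform lattice.

### Open quantum system approach

We now allow a general *local device* on a set $X$ of sites. The initial state is the ground state with all $V_x=0$, and the evolution is

$$
\dot\varrho=-i[\mathcal H_{V=0},\varrho]+\mathcal G_t(\varrho).\tag{6}
$$

Here $\mathcal G_t$ is any time-dependent Lindblad generator, of any strength, acting on $X$ and on auxiliary systems. It may store atoms and return them, but it has no independent supply, so the lattice never holds more than $N$. This covers local potentials, loss, cooling, dephasing, and measurement with feedback.

**Result 3.** Let $S$ be a nonempty set of sites such that neither $S$ nor its neighbors meet $X$. Let $|\partial S|$ be the number of bonds leaving $S$, and $N_S=\sum_{x\in S}n_x$. There is an absolute constant $c$ such that, for every device,

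$$
\frac{\langle N_S\rangle_t}{N}\ \ge\ \frac{|S|}{L}\exp\Big(-\frac{2Jt\,|\partial S|}{|S|}\Big)-L^c(1+Jt)\sqrt\eta .\tag{7}
$$

Consider the open chain $0,\dots,L-1$ with $X=\{0,\dots,r\}$. Take $S=\{r+2,\dots,L-1\}$, which has $L'=L-r-2\ge1$ sites and $|\partial S|=1$. In the limit $N\to\infty$ at fixed $U$, followed by $\sigma\to0$, the captured fractions obey

$$
f_{\rm ramp}=1-\frac{L-1}{L}e^{-2Jt/(L-1)},\qquad
f_{\rm device}\le1-\frac{L'}{L}e^{-2Jt/L'} .
$$

The function $x\mapsto xe^{-2Jt/x}$ has slope between 0 and 1. Hence no device beats the isolated ramp by more than $(r+1)/L$, at any time. The optimum over all devices satisfies

$$
\boxed{\;1-e^{-2Jt/L}\ \le\ f_{\rm opt}(t)\ \le\ 1-e^{-2Jt/L}+\frac{r+2}{L}\;}\tag{8}
$$

The errors in Eqs. (4) and (7) are polynomial in $L$. The comparison therefore also holds as $L\to\infty$ at fixed $U/J$, $\sigma$ and $Jt/L$, provided $N$ exceeds a fixed power of $L$.

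For a device of fixed size on a lattice of bounded degree, choose $S$ to contain every site except $X$ and its neighbors. Then $|\partial S|$ is bounded, and Results 1 and 3 show that capturing a fixed fraction takes a time of order $L/J$. In $d$ dimensions, bounds based on distance [5,6] give only $L^{1/d}/J$.

Equation (8) applies, with $r=1$, to the operator $b_0^\dagger b_1$ of Ref. [4], however its rate $\gamma$ is tuned. At fixed $\gamma$ that operator falls far below the optimum.

**Result 4.** On the open chain, add the Lindblad operator $b_0^\dagger b_1$ with rate $\gamma>0$ to the dynamics of Eq. (1). Let $N'=\sum_{x\ge2}n_x$. For every $N$, $L$, $U$, $V_0(t)$ and initial state,

$$
\sqrt{\langle N'\rangle_t}\ \ge\ \sqrt{\langle N'\rangle_0}-J\Big[\frac{2t(1+\ln N)}{\gamma}+\frac{4J^2t^2}{\gamma^2}\Big]^{1/2}.\tag{9}
$$

Removing a fixed fraction of the atoms from the bulk thus takes a time at least of order $\gamma\sqrt N/J^2$. The jump rate grows with the population of the sink, and the resulting Zeno effect [14] blocks the inflow. The time needed by the ramp does not depend on $N$.

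## Discussion

At large filling, the poor performance of a suddenly emerged sink is not a limitation of isolated systems. With the same Hamiltonian and the same single control, a ramp collects almost all the atoms. On a long chain, local dissipation cannot improve on it at leading order.

The reason is that a bond carries a sustained current only while its two occupations are nearly equal. The current is then at most $2J$ times that occupation. A device that depletes its surroundings too quickly disconnects itself from the rest of the lattice. Equation (7) makes this precise: the geometric mean of the occupations in $S$ cannot decay faster than the rate $2J|\partial S|/|S|$.

Results 1–3 concern the single-band model with many atoms per site. They do not cover the near-unit fillings simulated in Ref. [4], and we have not optimized the exponents $c$. The bounds of Refs. [5,6] are weaker in the present regime but hold at every filling. In dimensions above one we determine the capture time only up to a constant factor.

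## Method

Set $J=1$, and define

$$
\epsilon=(UN)^{-1/2},\qquad \nu=(U/N)^{1/2}.
$$

Then $\epsilon\nu=1/N$ and $\eta=\epsilon+\nu^2/\epsilon$, and each of $\epsilon$, $\nu$ and $N^{-1/2}$ is at most $\eta$. Below, $C$ is an absolute constant. The letter $P$ denotes $M^c$ with an absolute exponent that may change from line to line. We may assume $P\eta$ is small for each of the finitely many $P$ that occur, since otherwise the claims are trivial.

### Number-phase representation

Embed the $N$-particle space in $\ell^2(\mathbb Z^L)$. Keep the hopping amplitude $\sqrt{(n_x+1)n_y}$ when $n_x,n_y\ge0$ and $n_x+n_y\le2N$, and set it to zero otherwise. The physical subspace is invariant.

Introduce $p_x=\nu(n_x-N\rho_x(t))$. A *symbol* is a function $g(p,\theta)$ that is $2\pi$-periodic in each $\theta_x$, with Fourier coefficients $\hat g_l(p)$. Its Weyl quantization is

$$
\langle m|\mathrm{Op}(g)|n\rangle=\hat g_{m-n}\Big(\nu\big(\tfrac{m+n}{2}-N\rho\big)\Big).
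$$

With the potentials of Result 2, $\mathcal H=N\,\mathrm{Op}(h)$ on the physical subspace, up to a multiple of the identity, where

$$
h=\tfrac12|p|^2-2\sum_eW_e\cos(\theta_x-\theta_y),\qquad
W_e=\Big[\big(\rho_x+\epsilon p_x+\tfrac1{2N}\big)\big(\rho_y+\epsilon p_y+\tfrac1{2N}\big)\Big]^{1/2}.
$$

This formula for $W_e$ holds for $|p_x|,|p_y|\le3$, and $0\le W_e\le2$ everywhere.

Call a symbol *tame* if all its derivatives of order $j\le10L$ are bounded by $P^{j+1}$. The product rule and the chain rule produce at most $2^j$ and $j^j$ terms, and $j\le10M$. Hence products and compositions preserve bounds of this form.

Write $\{h,a\}=\partial_ph\cdot\partial_\theta a-\partial_\theta h\cdot\partial_pa$. The following three estimates are proved in the Supplementary information.

**(A)** If $g$ is tame, then $\|\mathrm{Op}(g)\|\le P$. If also $g\ge0$, then $\mathrm{Op}(g)\ge-P\nu$.

**(B)** If $a$ is tame and supported in $|p|\le1$, then

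$$
\Big\|\frac i\nu[\mathrm{Op}(h),\mathrm{Op}(a)]-\mathrm{Op}(\{h,a\})\Big\|\le P\nu^2 .
$$

**(C)** The initial ground state satisfies $\langle K\rangle_0\le P\eta$, where

$$
K=\mathrm{Op}\Big(\tfrac12|p|^2+2\sum_ew_e[1-\cos(\theta_x-\theta_y)]\Big)\ge0 .
$$

### Confinement in the moving Josephson well

We prove Result 2 by constructing an observable that is close to 1 initially and cannot decrease appreciably. This is the general strategy of propagation observables [5].

Let $u_e=\theta_x-\theta_y-\varphi_e$, taken modulo $2\pi$. Let $\mathcal U(t)$ be the region where $|p|<1$ and $|u_e|<1/M$ for all bonds. On this region define the tilted energy

$$
k=h+2\sum_ew_e(\cos\varphi_e-u_e\sin\varphi_e)-\epsilon\,\dot\vartheta\cdot p .\tag{10}
$$

It has the form

$$
k=\tfrac12|p|^2+\sum_e\psi_e+\epsilon k_1,\qquad
\psi_e=2w_e\big[\cos\varphi_e\,(1-\cos u_e)+\sin\varphi_e\,(\sin u_e-u_e)\big].
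$$

Let $D_t=\partial_t+\dot\vartheta\cdot\partial_\theta$, which is the time derivative at fixed $p$ and $u$. Because $1/N=\epsilon\nu$, both $k_1$ and $D_tk_1$ obey tame bounds on $\mathcal U$.

On $\mathcal U$ we have $|u_e|\le\cos\varphi_e$. The inequalities $\frac{11}{24}u^2\le1-\cos u\le\frac12u^2$ and $|\sin u-u|\le|u|^3/6$ then give

$$
\psi_e\ge\tfrac12w_e\cos\varphi_e\,u_e^2,\qquad
\Big|\frac{\partial\psi_e}{\partial\varphi_e}\Big|\le\tfrac43w_eu_e^2\le\frac{3\psi_e}{\cos\varphi_e}.
$$

Consequently

$$
D_tk\le\Gamma k+P\epsilon\quad\text{in }\mathcal U,\qquad
k\ge\tfrac12M^{-4}-P\epsilon\quad\text{on its boundary}.\tag{11}
$$

Fix a nonincreasing function $\chi$ that equals 1 on $(-\infty,\frac12]$ and 0 on $[1,\infty)$, with $|\chi^{(j)}|\le C^{j+1}(j!)^2$. The standard cutoff built from $e^{-1/x}$ has these properties. Put

$$
E(t)=\tfrac14M^{-5}\exp\int_0^t\Gamma\,dt'\ \le\ \tfrac14M^{-4},
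$$

and define $a=\chi(k/E)$ in $\mathcal U$ and $a=0$ outside. By Eq. (11), $a$ vanishes near the boundary of $\mathcal U$. Thus $a$ and $D_ta$ are tame, and

$$
D_ta=E^{-1}\chi'(k/E)\,(D_tk-\Gamma k)\ge-P\epsilon .\tag{12}
$$

We now differentiate $\langle\mathrm{Op}(a)\rangle_t$, including the time dependence of the center $N\rho$. Using (B) and $N\nu=1/\epsilon$,

$$
\frac d{dt}\langle\mathrm{Op}(a)\rangle
=\Big\langle\mathrm{Op}\Big(\partial_ta+\epsilon^{-1}\big(\{h,a\}-\dot\rho\cdot\partial_pa\big)\Big)\Big\rangle+O(P\nu^2/\epsilon).
$$

By Eq. (5), the $\theta$-gradient of the sum in Eq. (10) is exactly $\dot\rho$. The symbol on the right therefore equals $D_ta+\epsilon^{-1}\{k,a\}$. The bracket vanishes because $a$ is a function of $k$, so the fast plasma oscillations drop out. Equation (12) and (A) give

$$
\frac d{dt}\langle\mathrm{Op}(a)\rangle\ge-P\eta .\tag{13}
$$

At $t=0$ all $\varphi_e$ vanish. Consider the tame symbol

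$$
g_0=\frac{|p|^2}{1+|p|^2}+\sum_e[1-\cos(\theta_x-\theta_y)].
$$

For a suitable $P$, any point with $g_0<1/P$ lies in $\mathcal U$ and has $k\le E/2$, so $a=1$ there. Thus $1-a\le Pg_0$ everywhere. Since $\mathrm{Op}(g_0)\le PK$, estimates (A) and (C) give $\langle\mathrm{Op}(a)\rangle_0\ge1-P\eta$. By Eq. (13), a bound of this form holds for all $t\le T$.

Finally, $a\le\chi(|p|^2/2)$. Applying (A) once more shows that $|p|\le2$ with probability at least $1-P\eta$. On this event $|n_x/N-\rho_x|\le2\epsilon$ for every $x$. Result 2 follows.

### Phases for the single-site ramp

To prove Result 1, take $\rho_x=e^{-\lambda}/L$ for $x\ne0$, and let $\rho_0$ be the remaining fraction. Then $UN(\rho_0-\rho_x)$ is the potential in Eq. (3).

Put $\beta=\sqrt{\rho_0/\rho_x}\ge1$. Let $\kappa_e=\beta$ on bonds touching the sink and $\kappa_e=1$ elsewhere. With $\vartheta_0=0$, Eq. (5) becomes

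$$
\sum_{y\sim x}\kappa_{xy}\sin\varphi_{xy}=\frac{s}{L-1}\qquad(x\ne0).\tag{14}
$$

The equation at the sink follows by summation.

We use an elementary fact. If a flow on a graph always runs from higher to lower values of a potential, then no bond carries more than the total positive source. To see this, sum the conservation law over all sites whose potential is at least that of the upper end of the bond. Every flow across the boundary of this set points outward.

Let $\varphi_*=\arcsin(1-\sigma)$. Outside $[-\varphi_*,\varphi_*]$, replace the sine by a smooth odd extension whose derivative has a positive lower bound. Equation (14) is then the stationarity condition of a strongly convex function. It has a unique solution, which is smooth in $t$ and zero at $t=0$.

The total source is $s\le1-\sigma$, so the fact above gives $|\varphi_e|\le\varphi_*$. The solution therefore solves the unmodified equation. All $\vartheta_x$ are nonnegative, since a set of negative sites would have positive sources and no outflow. Hence the flows into the sink are nonnegative and sum to $s$.

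Differentiating Eq. (14) gives a flow $\kappa_e\cos\varphi_e\,\dot\varphi_e$ with potential $\dot\vartheta$. Its sources away from the sink have total absolute value at most $\dot s+\dot\beta/\beta$. Therefore

$$
|\dot\varphi_e|\le\frac{\dot s+\dot\beta/\beta}{\cos\varphi_*},\qquad
\int_0^T\Gamma\,dt\le\lambda(T)+\ln L+\frac{3\,[1+\ln\beta(T)]}{\cos^2\varphi_*}.
$$

For $T=\tau L$ we have $\lambda\le4\tau$ and $\beta^2\le Le^{4\tau}$. One further differentiation bounds $\ddot\vartheta$ by a power of $L$ in the same way. We may thus take $M=L^{c(\sigma,\tau)}$, and Result 2 gives Result 1.

### Logarithmic observable for open systems

To prove Result 3 take $M=L$ and $\alpha=2N\sqrt\eta\ge2$. Define

$$
G(n)=\sum_{j=0}^{n-1}\frac1{j+\alpha},\qquad F=\sum_{x\in S}G(n_x).
$$

Comparison with an integral gives $0\le G(n)-\ln(1+n/\alpha)\le1/\alpha$.

Orient each bond that meets $S$ so that $x\in S$, and write $B_g=b_x^\dagger\,g(n_x,n_y)\,b_y$. Let $\mathcal H_J$ and $\mathcal H_U$ be the hopping and interaction terms. Then

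$$
i[\mathcal H_J,F]=i\sum_e(B_q-B_q^\dagger),\qquad
q=\frac1{n_x+\alpha}-\frac{\mathbf 1_S(y)}{n_y+\alpha},\qquad
[\mathcal H_U,B_g]=UB_{(n_x-n_y)g}.
$$

Decompose $q=q_0-(n_x-n_y)g$ as follows:

| Bond | $q_0$ | $g$ |
|---|---|---|
| inside $S$ | $0$ | $\dfrac1{(n_x+\alpha)(n_y+\alpha)}$ |
| leaving $S$ | $\dfrac2{n_x+n_y+2\alpha}$ | $\dfrac1{(n_x+\alpha)(n_x+n_y+2\alpha)}$ |

The second part of $q$ can be cancelled by the corrector $Y=U^{-1}\sum_e(B_g+B_g^\dagger)$. This is a first-order version of the removal of nonresonant hopping used in Ref. [15].

The operator $F+Y$ acts only on $S$ and its neighbors, so the device does not contribute to its equation of motion. Therefore

$$
\frac d{dt}\langle F+Y\rangle=i\sum_{e\in\partial S}\langle B_{q_0}-B_{q_0}^\dagger\rangle+i\langle[\mathcal H_J,Y]\rangle .\tag{15}
$$

Each $B_g$ is a weighted shift, whose norm is its largest amplitude. This gives $\|B_{q_0}\|\le1$ and $\|B_g\|\le1/\alpha$.

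Let $\nabla_x$ denote the forward difference in $n_x$. For any hop,

$$
[b_{x'}^\dagger b_{y'},B_g]=\delta_{y'x}\,b_{x'}^\dagger gb_y-\delta_{x'y}\,b_x^\dagger gb_{y'}+b_x^\dagger b_{x'}^\dagger(\nabla_{y'}g-\nabla_{x'}g)\,b_{y'}b_y .
$$

In both rows of the table, $g\le[(n_x+\alpha)(n_y+\alpha)]^{-1}$. Also $|\nabla_zg|\le2g/(n_z+\alpha)$ for $z=x,y$, and $\nabla_zg=0$ for other $z$. With at most $N$ atoms, each term above has norm at most $C\sqrt N\alpha^{-3/2}$. Since $1/(UN)\le\eta^2$, we obtain

$$
\|Y\|\le P\eta^{3/2},\qquad \|[\mathcal H_J,Y]\|\le P\eta^{5/4}.
$$

Integrating Eq. (15) yields

$$
\langle F\rangle_t\ge\langle F\rangle_0-2t|\partial S|-P(1+t)\eta .
$$

Estimate (C) with $\rho_x=1/L$ gives $\langle|n_x-N/L|\rangle_0\le N\epsilon$. The function $\ln(n+\alpha)$ has slope at most $1/\alpha$, so $\langle\ln(n_x+\alpha)\rangle_0\ge\ln(N/L)-\sqrt\eta$. By concavity of the logarithm,

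$$
\ln\Big(\frac{\langle N_S\rangle_t}{|S|}+\alpha\Big)\ge\frac1{|S|}\sum_{x\in S}\langle\ln(n_x+\alpha)\rangle_t
\ge\ln\frac NL-\frac{2t|\partial S|}{|S|}-P(1+t)\sqrt\eta .
$$

Exponentiating and using $\alpha/N=2\sqrt\eta$ proves Result 3.

For Result 4, use $G(n_0)$ with $\alpha=1$, so that $0\le G\le1+\ln N$. The jumps occur at rate $\gamma(n_0+1)n_1$ and raise $G$ by $1/(n_0+1)$. The hopping contribution is at most $2\sqrt{\langle n_1\rangle}$ in magnitude, because $\|b_0^\dagger(n_0+1)^{-1}\|\le1$. Hence

$$
\frac d{dt}\langle G\rangle\ge\gamma\langle n_1\rangle-2\sqrt{\langle n_1\rangle}\ge\frac\gamma2\langle n_1\rangle-\frac2\gamma,
$$

which integrates to

$$
\int_0^t\langle n_1\rangle\,dt'\le\frac{2(1+\ln N)}\gamma+\frac{4t}{\gamma^2}.
$$

The current through the bond $(1,2)$ satisfies $|d\langle N'\rangle/dt|\le2\sqrt{\langle n_1\rangle\langle N'\rangle}$. Thus $\sqrt{\langle N'\rangle}$ changes by at most $\int_0^t\sqrt{\langle n_1\rangle}\,dt'$. The Cauchy-Schwarz inequality gives Eq. (9).

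## Supplementary information

### Norm and positivity estimate (A)

We adapt the site-by-site decomposition of Amour, Jager and Nourrigat [16] to number and phase variables. Throughout, we use the fact that the norm of a matrix is at most the sum, over its diagonals, of the largest entry on each. This also holds when the entries are operators.

For one site, let $p_n=\nu(n-N\rho)$ and define

$$
|p,\theta\rangle=(\nu/\pi)^{1/4}\sum_ne^{-(p_n-p)^2/2\nu}e^{-in\theta}|n\rangle,\qquad
Q(g)=\int g\,|p,\theta\rangle\langle p,\theta|\,\frac{dp\,d\theta}{2\pi\nu}.
$$

The $l$-th diagonal of $Q(g)$ is $e^{-\nu l^2/4}$ times the convolution of $\hat g_l$ with a normalized Gaussian of variance $\nu/2$. In particular $Q(1)=1$. The map $Q$ is completely positive, so it is a contraction on operator-valued symbols as well.

The $l$-th diagonal of $R(g)=\mathrm{Op}(g)-Q(g)$ is bounded by

$$
\frac\nu4\big(l^2\sup\|\hat g_l\|+\sup\|\hat g_l''\|\big).
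$$

Integrate by parts in $\theta$ and sum over $l$. This bounds $\|R(g)\|$ by $C\nu$ times the largest derivative of $g$ of order at most four.

For $L$ sites, expand $\mathrm{Op}=\bigotimes_x(Q_x+R_x)$. The term containing only factors $Q_x$ has norm at most $\sup|g|$ and is nonnegative if $g\ge0$. A term with $j$ factors $R_x$ has norm at most $(C\nu)^jP^{4j+1}$. All terms with $j\ge1$ together contribute at most

$$
P\big[(1+C\nu P^4)^L-1\big],
$$

which is at most $P\nu$ after enlarging $P$. This proves (A).

### Commutator estimate (B)

For the term $\frac12|p|^2$, the commutator formula is exact, as one sees from the matrix elements.

For the hopping term $h_e$ on a bond $(x,y)$, first quantize $a$ in all the other sites. By the proof of (A), the operator-valued coefficients $\hat a_l(p_x,p_y)$, with $l\in\mathbb Z^2$, have norm at most $P(1+|l|)^{-6}$. So do their first three derivatives.

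The product $\mathrm{Op}(h_e)\mathrm{Op}(a)$ has, on the diagonal $j+l$ and at the midpoint $p$, the contributions

$$
\hat h_{e,j}(p+\nu l/2)\;\hat a_l(p-\nu j/2),\qquad j=\pm(1,-1).
$$

The reversed product has the same form with $\nu$ replaced by $-\nu$ in the shifts.

Suppose $|l|\le1/\nu$. Whenever a term is nonzero, all arguments lie in the region where $W_e$ is smooth. In the Taylor expansion of the commutator, the orders zero and two cancel, and the first order is $-i\nu\{h_e,a\}$. The remainder is at most $P\nu^3(1+|l|)^{-3}$, which is summable over $\mathbb Z^2$.

The terms with $|l|>1/\nu$ contribute at most $P\nu^4$, both to the commutator and to $\nu\,\mathrm{Op}(\{h_e,a\})$. Dividing by $\nu$ and summing over the bonds proves (B).

### Ground-state estimate (C)

On every physical configuration,

$$
\big|\sqrt{(n_x+1)n_y}/N-w_e\big|\le P\epsilon(1+|p|).
$$

Every physical state therefore satisfies

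$$
\Big|\langle\mathrm{Op}(h)\rangle+2\sum_ew_e-\langle K\rangle\Big|\le P\epsilon\,(1+\langle K\rangle).\tag{16}
$$

Let $\ell=\lceil\nu^{-1/2}\rceil$, and let $n_x^*$ be an integer nearest to $N\rho_x$. Take a trial state with amplitudes proportional to

$$
\prod_{x\ne0}\cos\frac{\pi(n_x-n_x^*)}{2\ell}\qquad\text{for }|n_x-n_x^*|\le\ell,
$$

with $n_0$ fixed by the total number. All its occupations are positive, because $\ell\le2N\epsilon$ and $P\epsilon$ is small.

On its support $|p|^2\le P\nu$. A single hop changes the normalized state by at most $C/\ell$ in norm, so each $\mathrm{Op}[1-\cos(\theta_x-\theta_y)]$ has expectation at most $C\nu$. The trial state thus has $\langle K\rangle\le P\nu$.

The variational principle, with Eq. (16) applied to both states, gives $\langle K\rangle_0\le P(\nu+\epsilon)$. This proves (C).
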